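\documentclass[11pt,reqno]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amssymb,amsmath,mathtools,enumitem,hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{thmx}{Theorem}
\renewcommand{\thethmx}{\Alph{thmx}}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\ve}{\varepsilon}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\inte}{\operatorname{int}}

\begin{document}

\title[Fountains on compactly generated Cauchy horizons]{Fountains on compactly generated Cauchy horizons:\\ the regularity threshold}
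\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A fountain on a Cauchy horizon is a closed null geodesic from which a positive-measure set of generators emerges. Chru\'sciel and Isenberg showed in 1994 that fountains are not generic on compact horizons. They left open the noncompact case, which includes time machines in asymptotically flat spacetimes. We settle this case. In every dimension at least four we construct a time machine, Minkowskian outside a compact set, such that no $C^2$-close metric has a fountain. We also show that the exponent $2$ is sharp: every compactly generated horizon acquires a stable fountain after a smooth perturbation that is arbitrarily small in $W^{2,q}$, for any $q<\infty$, and hence in $C^{1,\alpha}$, for any $\alpha<1$.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{Background}

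The chronology protection problem asks whether closed timelike curves can be created by operations confined to a bounded region. Its geometric formulation is due to Hawking \cite{Ha92}. Let $(M,g)$ be a \emph{spacetime}, that is, a smooth connected time-oriented Lorentzian manifold, of dimension $n+1\ge 3$. Let $S\subseteq M$ be a \emph{partial Cauchy surface}, that is, a closed acausal topological hypersurface. The \emph{future Cauchy development} $\cD(g)=D^+(S)$ consists of the points from which every past-inextendible causal curve meets $S$, and the \emph{future Cauchy horizon} is
\[
H(g)\coloneqq \overline{\cD(g)}\smallsetminus \cD(g).
\]
A \emph{generator} is a past-directed, past-inextendible null geodesic contained in $H(g)$. The horizon is \emph{compactly generated} if it is nonempty and there is a compact set in which every generator eventually remains.

The \emph{basin} of a closed generator $\cO$ is the union of the generators that are past-asymptotic to $\cO$. Following \cite{CI94}, we call $\cO$ a \emph{fountain} if its basin has positive $n$-dimensional Hausdorff measure.

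The classical arguments for the quantum instability of time machines examine fields near a closed generator. Hawking \cite{Ha92} argued heuristically that such a generator is generically present, and Thorne \cite{Th93} proposed fountains as the generic source of generators. The later singularity theorems of Kay, Radzikowski \& Wald \cite{KRW97} apply at the past accumulation points of the generators, so here too one would like to know what these points typically look like.

Chru\'sciel \& Isenberg \cite{CI94} showed that a \emph{compact} horizon can have an Anosov flow of generators, stably under smooth perturbations, and so have no fountain. They stated that their argument is rigorous only for compact horizons, and left open whether fountains are generic on noncompact ones, though they expected not. Their model for the latter is a metric on $\R^4$ that is Minkowskian outside a compact set and has closed timelike curves. They also identified the obstacle: on such a horizon the field of generators is never continuous \cite[Proposition~4.1]{CI94}, so there is no flow on the horizon to which structural stability could be applied.

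We resolve this problem, and determine exactly in which $C^s$ topologies fountains are dense. As in \cite{CI94}, no field equations or energy conditions are imposed.

\subsection{Main results}

All metrics in this article are $C^\infty$; only the topology on them varies. Write points of $\R^{n+1}$ as $(x,t)$, and equip tensors on $\R^{n+1}$ with the uniform $C^2$ norm of their components.

\begin{thmx}[\bf Robust absence of fountains]\label{A}
Let $n\ge3$ and $S=\{t=-3\}\subseteq\R^{n+1}$. There is a metric $g$ on $\R^{n+1}$, equal to the Minkowski metric outside a compact subset of $\{|t|\le2\}$ and having closed timelike curves, such that the following hold for every metric $h$ in a $C^2$ neighbourhood of $g$:
\begin{enumerate}[label=\rm(\roman*)]
\item $S$ is a partial Cauchy surface, and $H(h)$ is noncompact and compactly generated.
\item The union of the basins of all closed generators of $H(h)$ has measure zero. In particular, $H(h)$ has no fountain.
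\end{enumerate}
\end{thmx}

Just below $C^2$ the situation is reversed, for every compactly generated horizon. Given $(M,g)$ and $S$, fix a future-directed timelike vector field $T$. For a compact set $Q\subseteq I^+(S)$, let $\cL_Q$ be the space of Lorentzian metrics that equal $g$ outside $Q$ and for which $T$ is timelike, time-oriented by $T$.

\begin{thmx}[\bf Density of stable fountains below $C^2$]\label{B}
Let $n\ge2$, and suppose that $H(g)$ is compactly generated. For every sufficiently large compact set $Q\subseteq I^+(S)$ there is a $C^2$-open set $\cV\subseteq\cL_Q$ such that:
\begin{enumerate}[label=\rm(\roman*)]
\item For each $h\in\cV$, the horizon $H(h)$ is compactly generated and contains a fountain. This fountain is a hyperbolic closed orbit of the flow on null directions, and its basin is a neighbourhood of it in $H(h)$.
\item The metric $g$ lies in the $W^{2,q}$ closure of $\cV$ for every $q<\infty$.
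\end{enumerate}
\end{thmx}

No differentiability or nondegeneracy of the horizon is assumed. For $s<2$ and large $q$, the space $W^{2,q}$ embeds in $C^s$ on compact sets, so the two theorems combine to give:

\begin{cor}
Let $n\ge3$ and $s\in[0,\infty]$. The assertion that every $(n+1)$-dimensional metric with a compactly generated horizon is a $C^s$ limit of metrics whose horizon has a fountain is true if and only if $s<2$. The same holds if only metrics on $\R^{n+1}$ that are Minkowskian outside a compact set are considered.
\end{cor}

\begin{rem}
Theorem~\ref{B} shows in particular that closed generators are dense below $C^2$. We do not decide whether closed generators, attracting or not, are dense in $C^2$ or finer topologies. The horizon $H(g)$ in Theorem~\ref{A} has infinitely many of them.
\end{rem}

\subsection{Overview of the proof strategy}

In suitable coordinates a horizon is the graph $t=u(x)$ of a Lipschitz solution of a Hamilton--Jacobi equation $F(x,u,Du)=0$, and its generators are characteristics. Although their directions can vary discontinuously on the horizon, they are orbits of a smooth flow on the bundle of null directions.

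To prove Theorem~\ref{A}, we place a suspended Plykin attractor in a bounded part of $\{t=0\}$, and make $t$ a time function elsewhere. Height bounds force every closed generator of a nearby metric to lie near a fixed hyperbolic set in the bundle of null directions. Its basin then lies in the projection of an unstable manifold of dimension at most $n-1$. The singularities of the horizon never have to be analysed.

To prove Theorem~\ref{B}, we proceed in three steps.

\smallskip
(1) Widen the light cones slightly, so that compact generation survives further perturbation (Proposition~\ref{trap}).

\smallskip
(2) Join two passages of a recurrent generator, at distance $\delta$, by changing the metric by $O(\delta^2)$ in a tube of radius comparable to $\delta$ (Proposition~\ref{closing}).

\smallskip
(3) Narrow the cones off the resulting closed generator, so that it becomes hyperbolic and attracting (Proposition~\ref{fountain}).

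\smallskip
The main difficulty is in step (2). Closing the curve widens the cones somewhere, and the horizon may then retreat to the past of the new closed curve. We prevent this by adding to $F$ a small term that increases with $t$. This makes all convex combinations of two subsolutions into strict subsolutions, and so produces a time function immediately below the closed curve.

\begin{rem}[\bf Relation to earlier work]
The use of a hyperbolic attractor on a horizon was proposed in \cite{CI94}. Their Proposition~4.2 grafts one onto a given horizon by a connected sum, without asserting stability or excluding fountains elsewhere.

The link between causality and weak KAM theory is developed in \cite{FS12,BS18}, and the semiconcavity of horizons in \cite{CDGH01}. The choice of returns in Lemma~\ref{select} goes back to Pugh \cite{Pu67}. Closing an orbit while keeping a subsolution is the approach of Figalli \& Rifford \cite{FR15} to Ma\~n\'e's conjecture \cite{Ma96}; see also \cite{Ri12}, and \cite{Pre26} for the $C^2$ case of that conjecture. Penalising the distance to a periodic orbit to make it hyperbolic is due to \cite{Ma96,CI99}. Those closing and penalisation results concern Hamiltonians that do not depend on the unknown $u$, for which the retreat of the horizon has no counterpart.
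\end{rem}

\subsection{Organisation of the article}

Section~\ref{framework} sets up the Hamilton--Jacobi framework and the perturbation theory of horizons. Theorem~\ref{A} is proved in Section~\ref{secA}. The closing argument occupies Section~\ref{secclosing}, and the proof of Theorem~\ref{B} is completed in Section~\ref{secB}. Appendix~\ref{app} contains an extension lemma.

\subsection{Notation}

We fix a complete Riemannian metric on $M$, the Euclidean one if $M=\R^{n+1}$, and normalise $T$ to have unit length. Lengths, distances and norms refer to this metric. We write $D(S)=D^+(S)\cup D^-(S)$ for the full Cauchy development with respect to $g$. The letters $c,C$ denote positive constants that may change from line to line.

\section{Hamilton--Jacobi framework and perturbation of horizons}\label{framework}

We use the following standard facts (see \cite[Chapter~6]{HE73} and \cite[Chapter~14]{ON83}).
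\begin{enumerate}
\item[(C1)] $D(S)$ is open and globally hyperbolic, with Cauchy surface $S$. The sets $D^\pm(S)\smallsetminus S$ are open and disjoint.
\item[(C2)] If nonempty, $H(g)$ is a closed achronal Lipschitz hypersurface in $I^+(S)$, and a generator starts at each of its points.
\item[(C3)] $I^+(H(g))\cap\overline{\cD(g)}=\emptyset$ and $I^-(H(g))\cap I^+(S)\subseteq\cD(g)$.
\end{enumerate}
If $h\in\cL_Q$, then $h=g$ near the boundary of $I^+_g(S)$. Hence a future $h$-causal curve from $S$ enters $I^+_g(S)$ at once, and no future $h$-causal curve leaves that set. In particular $S$ is a partial Cauchy surface for $h$.

\subsection{The Hamiltonian}

Suppose that an open part of $M$ is identified with an open part of $\Sigma\times\R$, where $\Sigma$ is an $n$-manifold, and that $\partial_t$ is future timelike. For $p\in T_x^*\Sigma$ set
\[
F(x,t,p)\coloneqq g^{-1}(dt-p,\,dt-p).
\]
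This is a quadratic polynomial in $p$ with positive definite quadratic part $F_2(x,t,p)$, and $\{p:F\le0\}$ is a solid ellipsoid. A vector $(\dot x,\dot t)$ is future timelike if and only if
\begin{equation}\label{timelike}
\dot t>L(x,t,\dot x)\coloneqq\max\{p\cdot\dot x: F(x,t,p)\le0\}.
\end{equation}
The hypersurface $\cE=\{F=0\}$ is the bundle of null directions. Up to parametrisation, the future-directed null geodesics are the projections of the orbits in $\cE$ of
\begin{equation}\label{char}
\dot x=F_p,\qquad \dot t=p\cdot F_p=F_2(x,t,p)-F(x,t,0),\qquad \dot p=-F_x-pF_t.
\end{equation}
We call these orbits \emph{characteristics}. The bundles $\cE$ of nearby metrics are identified by radial projection in the fibres. With this identification, $C^2$-close metrics give $C^1$-close characteristic vector fields on compact sets.

Since $F_{pp}>0$, on each bounded region there is $C_0>0$ such that $F+C_0t^2$ is convex in $(t,p)$. So if $(t_\lambda,p_\lambda)=(1-\lambda)(t_0,p_0)+\lambda(t_1,p_1)$ with $\lambda\in[0,1]$, then
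\begin{equation}\label{convex}
F(x,t_\lambda,p_\lambda)\le(1-\lambda)F(x,t_0,p_0)+\lambda F(x,t_1,p_1)+C_0\lambda(1-\lambda)(t_1-t_0)^2.
\end{equation}

For a small, smooth, compactly supported function $V(x,t)$, define the metric $g_V$ by
\[
g_V^{-1}\coloneqq g^{-1}+V\,\partial_t\otimes\partial_t.
\]
Its Hamiltonian is $F+V$. Its cones are narrower than those of $g$ where $V<0$, and wider where $V>0$.

Such coordinates exist around the whole horizon. By achronality, each orbit of $T$ meets $H(g)$ at most once. By invariance of domain, the flow of $T$ therefore maps $H(g)\times\R$ homeomorphically onto an open set. The flow acts freely and properly on this set, which is thus a smooth product $\Sigma\times\R$ with $T=\partial_t$. In it, $H(g)$ is the graph of a locally Lipschitz function $u\colon\Sigma\to\R$. By (C3), points slightly below the graph belong to $\cD(g)$, and no point on or above the graph belongs to $D(S)$.

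\begin{lemma}\label{touch}
Let $x$ range over a compact subset of $\Sigma$, and let $(x,u(x),p)\in\cE$ be the direction of a generator. The following estimates hold in charts, with uniform constants, for $x'$ near $x$.
\begin{enumerate}[label=\rm(\roman*)]
\item There is a smooth function $v_+\ge u$ near $x$, with bounded $C^2$ norm and $Dv_+(x)=p$, whose graph contains the geodesic near $(x,u(x))$. In particular, $F(x,u,Du)=0$ wherever $u$ is differentiable.
\item Suppose that the geodesic also stays in $H(g)$ for unit length to the future. Then
\[
|u(x')-u(x)-p\cdot(x'-x)|\le C|x'-x|^2,
\]
and $|p'-p|\le C|x'-x|$ for the direction $p'$ of any generator over $x'$.
\end{enumerate}
\end{lemma}

\begin{proof}
Take the point a small fixed distance to the past along the generator. Near $(x,u(x))$, its future light cone is the graph of a smooth function $v_+$ with $Dv_+(x)=p$. Achronality gives $v_+\ge u$, and compactness gives the bounds. This proves (i).

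In case (ii), the past light cone of a later point gives a similar function $v_-\le u$, and the first estimate follows. For $|e|=|x'-x|$, bound $u(x'+e)$ from below by this estimate, and from above by (i) at $x'$. This gives $(p-p')\cdot e\le C|e|^2$.
\end{proof}

\subsection{Perturbation of horizons}

\begin{lemma}\label{exhaust}
Let $h_k\in\cL_Q$. Suppose that every limit of future $h_k$-causal unit vectors, based at a point of $D(S)$, is future $g$-causal. Then each compact subset of $\cD(g)$ is contained in $\cD(h_k)$ for all large $k$.
\end{lemma}

\begin{proof}
Otherwise, along a subsequence, there are points $z_k\in\cD(g)$ converging to $z\in\cD(g)$, and past-inextendible $h_k$-causal curves from $z_k$ that miss $S$. Their maximal initial parts in $D(S)$ are inextendible in $D(S)$, and lie in $\cD(g)$ by (C1). Parametrise these by arc length for a complete Riemannian metric on $D(S)$. The limit curve argument (see \cite{Mi19}) gives a $g$-causal curve from $z$ that is past-inextendible in $D(S)$ and contained in $\cD(g)$. This is impossible, since such a curve crosses $S$ into $D^-(S)\smallsetminus S$.
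\end{proof}

The lemma applies if $h_k\to g$ in $C^0$. Applied to a constant sequence, it also shows that
\begin{equation}\label{narrow}
V\le0\text{ on }D(S)\quad\Longrightarrow\quad\cD(g)\subseteq\cD(g_V).
\end{equation}

\begin{prop}[\bf Persistent trapping]\label{trap}
Suppose that $H(g)$ is compactly generated. There are compact sets $K_0,K_1,K_2\subseteq I^+(S)$, with $K_0\subseteq\inte K_1$ and $K_1\subseteq K_2$, having the following property. For each compact $Q\subseteq I^+(S)$ with $K_2\subseteq\inte Q$, there is a $C^1$-open set $\cU\subseteq\cL_Q$, with $g$ in its $C^\infty$ closure, such that for all $h\in\cU$:
\begin{enumerate}[label=\rm(\roman*)]
\item $H(h)$ is nonempty, and each of its generators meets $K_0$;
\item each generator of $H(h)$ that starts in $K_1$ is contained in $K_2$.
\end{enumerate}
In particular, $H(h)$ is compactly generated.
\end{prop}

\begin{proof}
Let $K\subseteq H(g)$ be a compact set in which all generators eventually remain. Choose compact sets $K_0,K_1\subseteq I^+(S)$ with $K\subseteq\inte K_0$ and $K_0\subseteq\inte K_1$. Parametrise generators by arc length. The generators of $H(g)$ that start in a compact set $A$ form a compact family, so there is $s_A$ such that each of them lies in $\inte K_0$ at some time in $[1,s_A]$. Let $K_2\subseteq I^+(S)$ be a compact neighbourhood of the union of $K_1$ and the segments $\gamma([0,s_{K_1}])$, where $\gamma$ ranges over the generators starting in $K_1$. Fix $Q$.

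\smallskip
\emph{Claim 1.} Properties (i) and (ii) hold if $h\in\cL_Q$ is $C^1$-close to $g$ and $\cD(h)\subseteq\cD(g)$.
\smallskip

A timelike curve from $S$ to $H(g)$ starts in $\cD(h)$ and ends outside it, so $H(h)\ne\emptyset$.

Every generator of $H(h)$ meets $Q$. Indeed, one that did not would be a past-inextendible $g$-null geodesic in $\overline{\cD(g)}$ that misses $S$. It would then be a generator of $H(g)$, and so would meet $K\subseteq Q$.

Now let $h_k\to g$ in $C^1$ with $\cD(h_k)\subseteq\cD(g)$. A limit of points of $H(h_k)$ lies in $\overline{\cD(g)}$, and by Lemma~\ref{exhaust} and (C1) it does not lie in $\cD(g)$. Hence generators of $H(h_k)$ starting in $Q$ subconverge, locally uniformly, to generators of $H(g)$. So for large $k$, every generator of $H(h_k)$ starting in $Q$ reaches $K_0$. Likewise, every one starting in $K_1$ reaches $K_0$ at some time $s\ge1$ without having left $K_2$. Iterating the last statement proves Claim~1.

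\smallskip
Let $\chi\ge0$ be smooth, supported in $Q$, and positive on $K$. For small $\ve>0$ put
\[
g'\coloneqq g-\ve\chi\,g(T,\cdot)\otimes g(T,\cdot).
\]
Every $g$-causal vector is $g'$-causal, and over $K$ it is $g'$-timelike.

\smallskip
\emph{Claim 2.} If $h\in\cL_Q$ is $C^0$-close to $g'$, then $\cD(h)\subseteq\cD(g)$.
\smallskip

For such $h$, every generator of $H(g)$ contained in $K$ is $h$-timelike. Each $z\in H(g)\cap Q$ lies in the $g'$-chronological future of such a generator. This relation persists under small changes of $z$ and $C^0$-small changes of the metric. By compactness, $H(g)\cap Q$ is disjoint from $\cD(h)$ for all $h$ near $g'$. From any other point of $H(g)$, the generator is $h$-causal until it first meets $Q$. Thus $H(g)\cap\cD(h)=\emptyset$. Finally, each point of $\cD(h)$ is joined to $S$ by a curve in $\cD(h)$. This curve avoids $H(g)$, and so lies in $\cD(g)$. This proves Claim~2.

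\smallskip
Take $\cU$ to be the union, over small $\ve$, of small $C^1$ neighbourhoods of $g'$.
\end{proof}

\section{Asymptotically flat time machines: proof of Theorem~\ref{A}}\label{secA}

\begin{lemma}\label{plykin}
Let $n\ge3$. There are a compact set $N\subseteq\R^n$ and a smooth compactly supported vector field $X$ on $\R^n$, with flow $\varphi_s$, such that:
\begin{enumerate}[label=\rm(\roman*)]
\item $|X|\ge3$ on $N$, and $\varphi_s(N)\subseteq N$ for $s\le0$;
\item the set $N_\infty\coloneqq\bigcap_{s\le0}\varphi_s(N)$ lies in $\inte N$ and contains closed orbits;
\item the chain recurrent set $R$ of the flow on $N_\infty$ is hyperbolic, and its unstable bundle has dimension at most $n-2$.
\end{enumerate}
\end{lemma}

\begin{proof}
Plykin \cite{Pl74} (see also \cite[Section~17.2]{KH95}) constructed a smooth diffeomorphism of the $2$-sphere whose chain recurrent set consists of finitely many hyperbolic sources and a hyperbolic attractor with one-dimensional stable bundle. Pass to an orientation-preserving iterate that fixes a source, and delete that source. Then take the product with the map $z\mapsto z/2$ of $\R^{n-3}$.

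The result is an orientation-preserving diffeomorphism $f$ of $\R^{n-1}$ that maps a compact set $\Delta$, a product of discs, into its interior. The chain recurrent set of $f$ in $\Delta$ is hyperbolic, with stable bundle of dimension at most $n-2$. Since $f$ is isotopic to the identity, its mapping torus is diffeomorphic to $\R^{n-1}\times S^1$, and so to an open subset of $\R^n$. Let $N$ be the forward orbit of $\Delta$ under the suspension flow. Let $X$ be a large negative multiple of the suspension vector field, cut off outside a neighbourhood of $N$.
\end{proof}

Fix $\kappa>\sup\|DX\|$, and choose smooth functions as follows:
\begin{itemize}
\item $a\colon\R^n\to[0,1]$ is supported in $N$ and equals $1$ near $N_\infty$;
\item $b\colon\R^n\to[0,1]$ vanishes exactly on $N$ and equals $1$ outside a compact set;
\item $\vartheta\colon\R\to[-\frac12,\frac12]$ has the sign of $t$ and equals $\kappa t$ near $0$;
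\item $\nu\colon\R\to[0,1]$ is positive exactly for $t<0$;
\item $\beta\colon\R\to[0,1]$ equals $1$ on $[-1,1]$ and is supported in $[-2,2]$.
\end{itemize}
Define $g$ by its Hamiltonian
\begin{equation}\label{model}
F=|p|^2+\beta(t)\,X(x)\cdot p+W(x,t),\qquad W=\beta\,\bigl(a\vartheta-b-(1-b)\nu\bigr)+\beta-1.
\end{equation}
This determines a Lorentzian metric with $\partial_t$ timelike provided $W<\beta^2|X|^2/4$. That inequality holds because $W\ge0$ forces $x\in N$, $t\in[0,2]$, $\beta\ge2/3$ and $W\le1/2$. Outside a compact subset of $\{|t|\le2\}$ we have $F=|p|^2-1$, which is the Minkowski metric.

On $N\times[0,1]$, definition \eqref{timelike} gives
\begin{equation}\label{LX}
L(x,t,X(x))\le-W(x,t)=-a(x)\vartheta(t).
\end{equation}
In particular a closed orbit of $X$ in $N_\infty$, placed at height $t=1$, is a closed timelike curve.

\begin{lemma}\label{height}
There are a constant $C$ and a compact set $K$ with the following property. For each $\lambda\in(0,1)$ and every $h$ sufficiently $C^0$-close to $g$, the set $S$ is a partial Cauchy surface, $H(h)$ projects onto $\R^n$, all its generators eventually remain in $K$, and
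\begin{equation}\label{heightbound}
-\lambda\le t\le\lambda+C\dist(x,N)\qquad\text{on }H(h).
\end{equation}
\end{lemma}

\begin{proof}
We have $g^{-1}(dt,dt)=W$, which is bounded above by a negative constant on $\{t\le-\lambda\}$. So for $h$ close to $g$, the function $t$ decreases there at a definite rate per unit length along past-directed $h$-causal curves. It follows that $S$ is acausal and that $\{-3\le t\le-\lambda\}\subseteq\cD(h)$.

For $x\in N$, consider the curve
\[
s\mapsto\bigl(\varphi_s(x),\,\lambda(1+e^s)/2\bigr),\qquad s\le0.
\]
By \eqref{LX}, it satisfies $\dot t-L\ge\lambda e^s/2+a\vartheta$. This has a positive lower bound independent of $x$ and $s$, since $\varphi_s(N)\subseteq\{a=1\}$ for all sufficiently negative $s$. These past-inextendible curves are therefore $h$-timelike for $h$ close to $g$, so $N\times\{\lambda\}$ is disjoint from $\cD(h)$. For a suitable $C$, the open set $\{t>\lambda+C\dist(x,N)\}$ lies in the $h$-chronological future of $N\times\{\lambda\}$, and so it too is disjoint from $\cD(h)$. This proves \eqref{heightbound}, and shows that every vertical line meets $H(h)$.

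Let $B\supseteq N$ be a closed ball such that $g$ is Minkowskian outside $B\times\R$. There $t$ decreases along generators at rate at least $1/2$ per unit length. By \eqref{heightbound}, every generator reaches $B\times\R$, at a bounded height, and each later excursion from $B\times\R$ has bounded length. This provides $K$.
\end{proof}

\begin{proof}[\bf Proof of Theorem~\ref{A}]
Part (i) follows from Lemma~\ref{height}.

For (ii), we first show that $\widetilde R\coloneqq\{(x,0,0):x\in R\}\subseteq\cE$ is a hyperbolic set of the characteristic flow of $g$. Since $F_t=\kappa$ on $\widetilde R$, we can use $(x,p)$ as coordinates on $\cE$ near it. The linearisation of \eqref{char} along $\widetilde R$ is
\[
\dot\xi=DX\,\xi+2\eta,\qquad \dot\eta=-(DX^{\mathsf T}+\kappa)\,\eta.
\]
This system is block triangular. Modulo the flow direction, the first diagonal block is hyperbolic by Lemma~\ref{plykin}. The second is a uniform contraction by the choice of $\kappa$. Rescaling $\eta$ makes the off-diagonal term arbitrarily small, so $\widetilde R$ is hyperbolic, with unstable bundle of dimension at most $n-2$.

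Next let $h_k\to g$ in $C^2$, and let $\cO_k$ be a closed generator of $H(h_k)$. Then $\cO_k\subseteq K$. At a point of $\cO_k$ where $t$ is largest, $dt$ annihilates a null vector, and so is not $h_k$-timelike. These points therefore accumulate only on $\{W\ge0\}\subseteq N\times[0,2]$. By \eqref{heightbound}, $t\to0$ uniformly on $\cO_k$.

Let $Z\subseteq\cE$ be any Hausdorff limit of the lifts $\widetilde\cO_k$. It is a compact invariant set on which the flow is chain transitive, and $t=0$ on it. By \eqref{char} and \eqref{model},
\[
0=\dot t=|p|^2+b(x)\qquad\text{on }Z.
\]
Thus $p=0$ and $x\in N$ on $Z$, and the flow on $Z$ is that of $X$. Hence $Z\subseteq\widetilde R$.

Hyperbolicity, together with the dimensions of the splitting, persists for compact invariant sets of $C^1$-close flows that lie near a hyperbolic set (see \cite{FH19}). We conclude that, for all $h$ in a $C^2$ neighbourhood of $g$, every closed generator $\cO$ of $H(h)$ lifts to a hyperbolic closed orbit $\widetilde\cO$ with unstable bundle of dimension at most $n-2$. In particular there are only countably many closed generators.

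If a null geodesic is past-asymptotic to $\cO$, then the past limit set of its lift consists of characteristics that project into $\cO$, and so equals $\widetilde\cO$. The lift therefore lies in the unstable manifold of $\widetilde\cO$. Including the flow direction, this immersed manifold has dimension at most $n-1$. Its projection to $\R^{n+1}$ has zero $n$-dimensional Hausdorff measure, and (ii) follows.
\end{proof}

\section{Closing a generator}\label{secclosing}

In this section and the next, $K_0,K_1,K_2,Q$ and $\cU$ are as in Proposition~\ref{trap}, and $n+1<q<\infty$. Then $\cU$ is $W^{2,q}$-open. From now on $g$ denotes an element of $\cU$.

\begin{prop}\label{closing}
Every $g\in\cU$ is a $W^{2,q}$ limit of metrics $h\in\cU$ such that $H(h)$ has a closed generator.
\end{prop}

We may assume that $H(g)$ has no closed generator. Write $H(g)$ as the graph of $u\colon\Sigma\to\R$. Choose compact sets $A,B\subseteq\Sigma$, with $A\subseteq\inte B$, such that $H(g)\cap K_2$ projects into $\inte A$ and the graph of $u|_B$ lies in $\inte Q$. Choose $\eta_0>0$ so small that the slab
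\[
P\coloneqq\{(x,t):x\in A,\ |t-u(x)|\le\eta_0\}
\]
lies in $\inte Q$ and its part over $\partial A$ is disjoint from $K_2$. Fix a smooth function $\zeta\ge0$ that equals $1$ on $P$ and is supported in $\inte Q\cap(\inte B\times\R)$.

Let $\widetilde Z\subseteq\cE$ be a minimal set in the past limit set of a lifted generator. Its orbits project to null geodesics that stay in $H(g)\cap K_2$ in both directions. By Proposition~\ref{trap}~(i), one of them passes through a point $(x_0,u(x_0))\in K_0$. By Lemma~\ref{touch}~(ii), $\widetilde Z$ is a Lipschitz graph over its projection $Z\subseteq\Sigma$.

Choose coordinates $x=(s,y)\in\R\times\R^{n-1}$ in $\inte A$, centred at $x_0$, in which the orbit through $x_0$ is the positively oriented $s$-axis. Nearby characteristics can be parametrised by $s$, and then solve a smooth differential equation. A \emph{strand} is a piece $(y(s),t(s),p(s))$, $|s|\le\ell$, of an orbit in $\widetilde Z$ with $|y(0)|\le\rho$. We fix $\ell$ and $\rho$ so small that strands exist on this interval, and that the distance $|y_a(s)-y_b(s)|$ between any two strands stays between $0.95$ and $1.05$ times its value at $s=0$. This is possible by the Lipschitz graph property and Gronwall's inequality. For each $k$, the difference of two strands is $O(|y_a(0)-y_b(0)|)$ in $C^k$.

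\begin{lemma}\label{select}
There are strands $a$ and $b$, arbitrarily close to the $s$-axis and visited in this order by one orbit, with the following property. If $\delta\coloneqq|y_a(0)-y_b(0)|$, then for $|s|\le\ell$, every strand visited between them is at distance at least $\delta/4$ from the segment $[y_a(s),y_b(s)]$.
\end{lemma}

\begin{proof}
By recurrence, the orbit of $x_0$ has two strands close to the axis, at some small distance $\delta_0$. If an intermediate strand is within $0.9\delta$ of $a$ or $b$ at $s=0$, replace $(a,b)$ by that closer pair. The number of intermediate strands decreases, so the process stops, and the pair moves by at most $10\delta_0$ in total. For the final pair and all $|s|\le\ell$, intermediate strands are at distance at least $0.85\delta$ from both ends of a segment of length at most $1.05\delta$.
\end{proof}

Here $\delta>0$, since there is no closed generator. Constants below are independent of $a$, $b$ and $\delta$.

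Let $\chi\colon\R\to[0,1]$ be smooth, equal to $0$ for $s\le-\ell/4$ and to $1$ for $s\ge\ell/4$. Put
\[
\bar y\coloneqq(1-\chi)y_b+\chi y_a,\qquad \bar t\coloneqq(1-\chi)t_b+\chi t_a,\qquad \bar x(s)\coloneqq(s,\bar y(s)).
\]
Let $\cO$ be the smooth closed curve that follows $(\bar x,\bar t)$ for $|s|\le\ell$, and then follows the geodesic from the end of $a$ to the beginning of $b$. Its projection $\Gamma\subseteq\inte A$ is embedded, by Lemma~\ref{select}.

\begin{lemma}\label{barrier}
For small $\delta$ there are a locally Lipschitz function $w$ on $\Sigma$, a smooth function $V_0$ supported in $A$, and a smooth function $\widetilde w$ near $B$, such that:
\begin{enumerate}[label=\rm(\roman*)]
\item $\cO$ lies in the graph of $w$, and is future null for $g_V$ whenever $V=V_0$ on $\cO$;
\item $|w-u|\le C\delta^2$, and $F(x,w,Dw)+V_0\le0$ almost everywhere;
\item $|D^jV_0|\le C\delta^{2-j}$ for $j=0,1,2$, and $\supp V_0$ has volume at most $C\delta^{n-1}$;
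\item $\widetilde w\ge w$ on $B$, with equality on $\Gamma$, and $\|\widetilde w\|_{C^2(B)}\le C$.
\end{enumerate}
\end{lemma}

\begin{proof}
Primes denote derivatives in $s$.

\smallskip
\emph{Step 1: an approximate solution along the connection.} Let $\bar p(s)$ minimise $F(\bar x,\bar t,\cdot)$ on the hyperplane $\{p:p\cdot\bar x'=\bar t'\}$. It depends smoothly on the $1$-jet of $(\bar x,\bar t)$, and for a strand the same rule returns $p(s)$, by \eqref{char}. Hence $\bar p-p_b=O(\delta)$ in every $C^k$ norm, and
\begin{equation}\label{parallel}
F_p(\bar x,\bar t,\bar p)\text{ is a bounded positive multiple of }\bar x'.
\end{equation}
Write $z\coloneqq y-\bar y(s)$ and $v(s,y)\coloneqq\bar t(s)+\bar p_y(s)\cdot z$, where $\bar p_y$ is the $y$-component of $\bar p$. Then $Dv=\bar p$ along $\bar x$. Taylor expansion in $z$ gives
\begin{equation}\label{taylor}
F(x,v,Dv)=\alpha(s)+\beta(s)\cdot z+O(|z|^2).
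\end{equation}
The coefficients $\alpha$ and $\beta$ are smooth functions of the $2$-jet of $(\bar x,\bar t)$. Both vanish for a strand: $\alpha=0$ is the equation $F=0$, and $\beta=0$ is the equation for $\dot p_y$ in \eqref{char}. So $\alpha$ and $\beta$ are supported in $|s|\le\ell/4$, and are $O(\delta)$ in $C^2$.

In fact $\alpha=O(\delta^2)$. To see this, let $\hat p=(1-\chi)p_b+\chi p_a$. Then $F(\bar x,\bar t,\hat p)=O(\delta^2)$, because $F$ vanishes at both ends of a segment of length $O(\delta)$ through this point. Also, by Lemma~\ref{touch}~(ii),
\[
\hat p\cdot\bar x'-\bar t'=\chi'\,\bigl(\hat p_y\cdot(y_a-y_b)-(t_a-t_b)\bigr)+O(\delta^2)=O(\delta^2).
\]
Thus $(\hat p-\bar p)\cdot\bar x'=O(\delta^2)$, and \eqref{parallel} gives $\alpha=F(\bar x,\bar t,\hat p)+O(\delta^2)=O(\delta^2)$.

Lemma~\ref{touch}~(ii), applied on the strands $a$ and $b$, also gives
\begin{equation}\label{uv}
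|u-v|\le C(\delta+|z|)^2,\qquad |Du-\bar p|\le C(\delta+|z|),
\end{equation}
and $\delta$ can be omitted from these bounds when $|s|\ge\ell/4$.

\smallskip
\emph{Step 2: gluing.} Let $\theta$ be a cutoff function, with values in $[0,1]$, equal to $1$ on $[0,1]$ and supported in $[0,2)$. Define
\begin{gather*}
\psi\coloneqq\theta(4|s|/\ell)\,\theta(32|z|/\delta),\qquad w\coloneqq u+\psi\,(v-u),\\
V_0\coloneqq-\theta(64|z|/\delta)\,(\alpha+\beta\cdot z)-C_1\,\theta(2|s|/\ell)\,\theta(16|z|/\delta)\,|z|^2,
\end{gather*}
with $C_1$ to be chosen. Both $\psi$ and $V_0$ are supported in $|z|\le\delta/8$, away from the intermediate strands. Along the connection we have $w=\bar t$ and $V_0=-\alpha$, so $F+V_0$ vanishes at $(\bar x,\bar t,\bar p)$. Together with \eqref{parallel} and $\bar p\cdot\bar x'=\bar t'$, this proves (i). Property (iii) and the first part of (ii) follow from Step~1.

On $\supp\psi$ we have $Dw=p_\psi+(v-u)D\psi$, where $p_\psi=(1-\psi)Du+\psi Dv$. Wherever $\psi<1$, either $|s|\ge\ell/4$ or $|z|\ge\delta/32$, and so $|v-u|\le C|z|^2$ by \eqref{uv}. Hence \eqref{convex} and \eqref{taylor} give
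\[
F(x,w,p_\psi)\le\psi\,(\alpha+\beta\cdot z)+C|z|^2.
\]
Although $D\psi$ is of order $1/\delta$, we have $\bar x'\cdot D\psi=O(1)$. By \eqref{uv}, $F_p(x,w,p_\psi)=F_p(\bar x,\bar t,\bar p)+O(\delta)$. So $F_p(x,w,p_\psi)\cdot D\psi=O(1)$ by \eqref{parallel}, and therefore
\[
F(x,w,Dw)-F(x,w,p_\psi)\le C|z|^2+C|z|^4/\delta^2\le C|z|^2.
\]
Finally, $(\psi-\theta(64|z|/\delta))(\alpha+\beta\cdot z)$ is $O(\delta^2)$ and vanishes for $|z|\le\delta/64$, so it is also at most $C|z|^2$. Thus (ii) holds on $\supp\psi$ once $C_1$ is large, independently of $\delta$. Elsewhere $w=u$ and $V_0\le0$.

\smallskip
\emph{Step 3: the majorant.} We verify the hypothesis of Lemma~\ref{whitney} at each $x_*\in\Gamma$, for a small fixed $r_0$.

If $\dist(x_*,\supp\psi)>r_0$, use the function $v_+$ of Lemma~\ref{touch}. Otherwise $x_*$ lies on the connection or on an intermediate strand. Near the connection we have $|w-v|=(1-\psi)|u-v|\le C|z|^2$, and we use $v+C|z|^2$.

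For an intermediate strand, define $z_*$ and $v_*$ from that strand in the same way as $z$ and $v$. Then $|u-v_*|\le C|z_*|^2$. Also $|w-u|\le C|z_*|^2$, since $|z_*|\ge\delta/8$ on $\supp\psi$. We use $v_*+C|z_*|^2$, with $C$ large. Lemma~\ref{whitney} now gives (iv).
\end{proof}

\begin{proof}[\bf Proof of Proposition~\ref{closing}]
Let $C_0$ be as in \eqref{convex}, for $(x,t)\in P$ and $p$ in a ball containing $\{F\le1\}$. Fix a small $\ve>0$, and put $\eta\coloneqq\min\{\eta_0,\,\ve/(4C_0)\}$.

By \cite{BS05}, $D(S)$ has a smooth function with timelike gradient, increasing to the future, that maps each inextendible timelike curve onto $\R$. It is bounded on the graph of $(u-\eta)|_A$, and tends to $+\infty$ along each vertical line as $t\uparrow u(x)$. Over $A$, a high level set therefore contains the graph of a smooth function $w_0$ satisfying
\[
u-\eta<w_0\le u-m,\qquad F(x,w_0,Dw_0)\le-m,
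\]
for some $m>0$. Now take $\delta$ small, depending on $\ve$, and set
\[
V\coloneqq\zeta\cdot\bigl(V_0+\ve\,(t-\widetilde w)\bigr),\qquad h\coloneqq g_V.
\]
By Lemma~\ref{barrier}, $\|V\|_{W^{2,q}}\le C\ve+C\delta^{(n-1)/q}$. So $h$ is as close to $g$ as we wish, and $h\in\cU$. Moreover $\cO$ is a closed $h$-null curve, so it is disjoint from $\cD(h)$. We show that $\cO\subseteq H(h)$.

On $D(S)\cap\supp\zeta$ we have $t<u\le\widetilde w+C\delta^2$, and so $V\le C\delta^2$. Applying Lemma~\ref{exhaust} as $\delta\to0$, we may assume that
\begin{equation}\label{floor}
\text{the graph of }w_0|_A\text{ lies in }\cD(h).
\end{equation}
We may also assume that $|V_0|\le\min\{m,1\}$, and that $d\coloneqq w-w_0$ satisfies $m/2\le d\le2\eta$ on $A$. For $\lambda\in[0,1]$ let $w^\lambda\coloneqq w-\lambda d$. By \eqref{convex} and Lemma~\ref{barrier}~(ii) and (iv), for almost every $x\in A$,
\begin{equation}\label{strict}
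(F+V)(x,w^\lambda,Dw^\lambda)\le C_0\lambda d^2-\ve\lambda d\le-\ve\lambda d/2.
\end{equation}

On the open set $G\coloneqq\{x\in\inte A,\ w_0<t<w\}$ consider the Lipschitz function
\[
\lambda(x,t)\coloneqq(w(x)-t)/d(x)\in(0,1).
\]
Its differential is $-(dt-Dw^\lambda)/d$. By \eqref{strict}, this differential is almost everywhere uniformly $h$-timelike on each set $\{\lambda>\lambda_0\}$ with $\lambda_0>0$. By local mollification, $\lambda$ increases there at a definite rate per unit length along every past-directed $h$-causal curve.

It follows that $H(h)\cap G\cap K_1=\emptyset$. Indeed, a generator starting in this set stays in $K_2$, by Proposition~\ref{trap}~(ii), so it cannot leave $G$ over $\partial A$. It cannot reach the graph of $w$, because $\lambda$ increases, nor the graph of $w_0$, by \eqref{floor}. So it stays in $G$ and $\lambda\to\infty$ along it, which is absurd.

Now consider the vertical segment over $\bar x(0)$ from height $w_0$ to height $w$. It lies in $K_1$ if $\ve$ is small and the strands $a,b$ are close to the axis. Its lower end is in $\cD(h)$, and its upper end $o\in\cO$ is not. So it meets $H(h)$, and by the above it can do so only at $o$.

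Every point of $\cO$ lies in both the causal past and the causal future of $o$. By (C3), $\cO\subseteq\overline{\cD(h)}$, and hence $\cO\subseteq H(h)$. Being an achronal causal curve, $\cO$ is a null geodesic up to parametrisation.
\end{proof}

\section{Stable fountains: proof of Theorem~\ref{B}}\label{secB}

\begin{prop}\label{fountain}
Suppose that $g\in\cU$ and that $H(g)$ has a closed generator $\cO$. Then $g$ is a $W^{2,q}$ limit of metrics $h\in\cU$, each having a $C^2$ neighbourhood in $\cL_Q$ on which Theorem~\ref{B}~{\rm(i)} holds.
\end{prop}

\begin{proof}
\emph{Step 1: coordinates.} We have $\cO\subseteq K_2\subseteq\inte Q$. By Lemma~\ref{touch}~(ii), $\cO$ projects to an embedded closed curve in $\Sigma$. Take tubular coordinates $(s,y)$ around this curve, where $s$ is the time of \eqref{char}. After one period $y$ may be transformed by an orthogonal matrix, which affects none of the expressions below.

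Subtract from $t$ a smooth function of $x$ having the same $1$-jet as $u$ along the curve. Then $\cO$ lifts to $\widetilde\cO=\{y=0,\,t=0,\,p=0\}$, and $|u|\le C_2|y|^2$ for a constant $C_2$. Hence, for some $r_0>0$,
\begin{equation}\label{below}
\{|y|\le r_0,\ -r_0\le t<-C_2|y|^2\}\subseteq\cD(g).
\end{equation}
On $\widetilde\cO$ we have $F_p=\partial_s$ and $F_x=0$. Writing $\kappa(s)$ for the value of $F_t$ there,
\begin{equation}\label{Fexp}
F=p_s+\kappa(s)\,t+O(|y|^2+t^2+|p|^2).
\end{equation}
The function \eqref{timelike} of $g_V$ is smooth in $(x,t,\dot x,V)$, and on $\cO$ the maximum is attained at $p=0$ when $V=0$. So for $\dot x=(1,\dot y)$ it satisfies
\begin{equation}\label{Lexp}
L=-\kappa(s)\,t-V+O(|y|^2+t^2+|\dot y|^2+V^2).
\end{equation}

Let $\bar\kappa$ be the mean of $\kappa$, and let $m(s)>0$ be a periodic solution of $\dot m+\kappa m=\bar\kappa m$. If $\bar\kappa<0$, then by \eqref{Lexp} the curve $y=0$, $t=-\lambda m(s)$ is a closed timelike curve for small $\lambda>0$. This contradicts \eqref{below}, so $\bar\kappa\ge0$, as observed in \cite{Ha92}.

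Replace $g$ by $g_V$, where $V=\ve\,(t-C_2|y|^2)$ near $\cO$, multiplied by a fixed cutoff function, and $\ve>0$ is small. By \eqref{narrow}, property \eqref{below} persists. So do \eqref{Fexp} and \eqref{Lexp}, with $\kappa+\ve$ in place of $\kappa$. We may therefore assume that $\bar\kappa>0$.

Now let $\theta$ be the cutoff function of Section~\ref{secclosing}, and for small $r_1$ define
\[
h\coloneqq g_V,\qquad V\coloneqq-\Lambda\,\theta(|t|/r_1)\,\theta(|y|/\sigma)\,|y|^2.
\]
Here $\Lambda$ is a large constant, and the constants $c,C$ below do not depend on it. For fixed $\Lambda$ and $r_1$ we have $h\to g$ in $W^{2,q}$ as $\sigma\to0$. By \eqref{narrow}, property \eqref{below} holds for $h$. Near $\cO$ the Hamiltonian of $h$ is $F-\Lambda|y|^2$, and $\widetilde\cO$ is still a characteristic.

\smallskip
\emph{Step 2: hyperbolicity.} Use $(y,p_y,t)$ as coordinates on the sections $s=\mathrm{const}$ of $\cE$, and let $(\xi,\eta,\tau)$ be the corresponding variations along $\widetilde\cO$. By \eqref{char} and \eqref{Fexp}, $\dot\tau=-\kappa\tau$. This gives a multiplier less than $1$, since $\bar\kappa>0$. On the invariant subspace $\tau=0$,
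\[
\dot\xi=F_{p_yp_y}\eta+F_{p_yy}\xi,\qquad \dot\eta=(2\Lambda-F_{yy})\xi-(F_{yp_y}+\kappa)\eta.
\]
Hence
\[
\tfrac{d}{ds}(\xi\cdot\eta)\ge c|\eta|^2+(2\Lambda-C)|\xi|^2-C|\xi||\eta|,
\]
which is positive definite for large $\Lambda$. The linear return map thus strictly increases the form $\operatorname{Re}(\xi\cdot\bar\eta)$ on nonzero complex vectors, so it has no eigenvalue of modulus one. Therefore $\widetilde\cO$ is hyperbolic for $h$.

\smallskip
\emph{Step 3: height of the perturbed horizon.} Put $\mu\coloneqq\Lambda^{3/4}$. Take $r>0$ small, depending on $\Lambda$ and $\sigma$, and let
\[
N\coloneqq\{|y|\le r,\ |t|\le2\mu r^2\},
\]
so that $V=-\Lambda|y|^2$ on $N$. Let $h_k\to h$ in $C^2$, with $h_k\in\cL_Q$. Below, $o(1)$ denotes a quantity tending to zero uniformly as $k\to\infty$. We claim that $H(h_k)$ meets every vertical segment of $N$ for large $k$, and that
\begin{equation}\label{pinch}
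-C_2|y|^2-o(1)\le t\le\mu|y|^2+o(1)\qquad\text{on }H(h_k)\cap N.
\end{equation}

By \eqref{below} and Lemma~\ref{exhaust}, for each $\lambda>0$ the set $N\cap\{t\le-C_2|y|^2-\lambda\}$ lies in $\cD(h_k)$ for large $k$. For the other direction, given $s_0$ and $|y_0|<2r$, consider the curve
\[
y(s)=e^{\sqrt\Lambda\,(s-s_0)}y_0,\qquad t(s)=\mu|y(s)|^2+\lambda m(s),\qquad s\le s_0.
\]
By \eqref{Lexp}, for $\Lambda$ large and then $r,\lambda$ small, it satisfies
\[
\dot t-L\ge(\sqrt\Lambda\,\mu-C\Lambda)|y|^2+\lambda\bar\kappa m-C(\Lambda^2|y|^4+\lambda^2)\ge\lambda\bar\kappa m/2.
\]
For fixed $\lambda$, these past-inextendible curves are uniformly $h$-timelike, and hence $h_k$-timelike for large $k$. So the open set $\{|y|<2r,\ t>\mu|y|^2+\lambda m\}$ is disjoint from $\cD(h_k)$ near $N$. This proves the claim.

\smallskip
\emph{Step 4: trapping.} Let $Y\coloneqq t+(C_2+1)|y|^2$. By \eqref{pinch}, for large $\Lambda$ we have, on $H(h_k)\cap N$,
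\begin{equation}\label{Y}
|t|\le\mu|y|^2+o(1),\qquad |y|^2-o(1)\le Y\le2\mu|y|^2+o(1).
\end{equation}
By \eqref{char} and \eqref{Fexp}, the characteristics of $h_k$ over $N$ satisfy
\[
\dot t\ge c|p|^2+(\Lambda-C)|y|^2-C|t|-o(1),\qquad |\dot y|\le C(|p|+|y|+|t|)+o(1).
\]
So along a generator of $H(h_k)$ in $N$, parametrised to the future,
\[
\dot Y\ge(\Lambda-C-C\mu)|y|^2-o(1)\ge\tfrac12\Lambda|y|^2-o(1)\ge Y-o(1),
\]
again for large $\Lambda$.

Let $U_k\coloneqq H(h_k)\cap\inte N\cap\{Y<r^2/2\}$. For large $k$ this is a nonempty open subset of $H(h_k)$. Along a generator starting in $U_k$ and followed to the past, $Y$ stays below $r^2/2$ and is eventually $o(1)$. By \eqref{Y}, the generator stays in $N$, and eventually stays within $o(1)$ of $\cO$.

Its lift then eventually stays within $o(1)$ of $\widetilde\cO$. Indeed, any limit of such lifts is a half-orbit for $h$ on which $y=0$ and $t=0$, and then \eqref{char} gives $0=\dot t=F_2$, so $p=0$.

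By Step~2 and the stable manifold theorem, $\widetilde\cO$ has a neighbourhood with the following property for all large $k$: it contains a hyperbolic closed characteristic $\widetilde\cO_k$ of $h_k$, and every backward half-orbit in it converges to $\widetilde\cO_k$. Hence every generator starting in $U_k$ is past-asymptotic to the projection $\cO_k$. Since $H(h_k)$ is closed, it contains $\cO_k$, and so $\cO_k\subseteq U_k$. The basin of $\cO_k$ contains the open set $U_k$, which has positive measure. Thus $\cO_k$ is a fountain.

Finally, $H(h_k)$ is compactly generated because $h_k\in\cU$. As the sequence $h_k$ was arbitrary, the proposition follows.
\end{proof}

\begin{proof}[\bf Proof of Theorem~\ref{B}]
Take $Q$ with $K_2\subseteq\inte Q$, and let $\cV$ be the $C^2$ interior of the set of $h\in\cL_Q$ satisfying (i). It suffices to treat $q>n+1$. By Propositions~\ref{closing} and~\ref{fountain}, the $W^{2,q}$ closure of $\cV$ contains $\cU$. By Proposition~\ref{trap}, it therefore contains the original metric.
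\end{proof}

\appendix
\section{Proof of a technical lemma}\label{app}

The following is a one-sided version of Whitney's extension argument. Its point is that the bound does not depend on how closely the curve approaches itself. Distances refer to a fixed Riemannian metric on $\Sigma$.

\begin{lemma}\label{whitney}
Let $B\subseteq\Sigma$ be compact, let $r_0>0$ be small, and let $\Gamma\subseteq B$ be a smooth embedded closed curve. Let $w$ be a function with $|w|\le C_*$ on the $2r_0$-neighbourhood of $B$. Suppose that for each $x_*\in\Gamma$ there is a smooth function $v_{x_*}$ on the ball of radius $r_0$ about $x_*$ such that
\[
\|v_{x_*}\|_{C^2}\le C_*,\qquad 0\le v_{x_*}-w\le C_*\dist(\cdot,x_*)^2,
\]
and such that $v_{x_*}=w$ at the points of $\Gamma$ within arc length $r_0/2$ of $x_*$. Then there is a smooth function $\widetilde w\ge w$ near $B$, equal to $w$ on $\Gamma$, whose $C^2$ norm on $B$ is bounded in terms of $B$, $r_0$ and $C_*$ only.
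\end{lemma}

\begin{proof}
Choose $\sigma\in(0,r_0/2)$ such that any two points of $\Gamma$ at distance at most $\sigma$ are within arc length $r_0/2$ of each other. The function
\[
\varrho(x)\coloneqq\tfrac1{10}\min\{r_0,\max\{\sigma,\dist(x,\Gamma)\}\}
\]
is $\frac1{10}$-Lipschitz. So there is a finite partition of unity $(\phi_i)$ near $B$, of bounded overlap, with $\phi_i$ supported in the ball of radius $\varrho_i=\varrho(x_i)$ about a point $x_i$, and with $|D^j\phi_i|\le C\varrho_i^{-j}$ for $j\le2$ (cf.\ \cite[Theorem~1.4.10]{Ho90}). These constants do not depend on $\Gamma$ or $\sigma$.

If $\dist(x_i,\Gamma)<r_0/2$, let $v_i=v_{x_i^*}$, where $x_i^*\in\Gamma$ is nearest to $x_i$. Otherwise let $v_i\equiv C_*$. In both cases $0\le v_i-w\le C\varrho_i^2$ on the ball of radius $3\varrho_i$ about $x_i$. Put $\widetilde w\coloneqq\sum_i\phi_iv_i$. This function is smooth, and $\widetilde w\ge w$.

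If $\phi_i(x)\ne0$ for some $x\in\Gamma$, then $\varrho_i=\sigma/10$ and $\dist(x,x_i^*)\le\sigma$, so $v_i(x)=w(x)$. Thus $\widetilde w=w$ on $\Gamma$.

If $x\in\supp\phi_i\cap\supp\phi_j$, then $\varrho_i$ and $\varrho_j$ are comparable, and $|v_i-v_j|\le C\varrho_j^2$ on the ball of radius $\varrho_j$ about $x$. Since $v_i-v_j$ has bounded second derivatives, $|D(v_i-v_j)(x)|\le C\varrho_j$. Differentiating $\widetilde w-v_j=\sum_i\phi_i(v_i-v_j)$ twice gives the $C^2$ bound.
\end{proof}

\end{document}
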